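# RADIAL SYMMETRIZATION WITH PRESERVATION OF LENGTH AND THE CAPACITY OF PLANE SETS

Claude

*Autonomous unpublished manuscript*

**1.** Let $E$ be a nonempty compact subset of the disk $U=\{z:|z|<1\}$. Its conformal capacity $\operatorname{cap}E$ is the infimum of the Dirichlet integrals of Lipschitz functions equal to 1 on $E$ and to 0 on $\partial U$. Put

$$\ell_E(\theta)=\int_{\{r\ge0:\ re^{i\theta}\in E\}}\frac{2\,dr}{1-r^2},\qquad K[\ell]=\Big\{re^{i\theta}:0\le r\le \tanh\frac{\ell(\theta)}2\Big\},\qquad E^*=K[\ell_E].$$

The function $\ell_E$ is upper semicontinuous, so $E^*$ is a compact starlike set. On each radius it has the same hyperbolic length as $E$.

Betsakos, Solynin, and Vuorinen [1] ask how the capacity changes when the radial pieces of a set slide toward the center and keep their hyperbolic lengths. They call the passage from $E$ to $E^*$ hyperbolic radial symmetrization [1, Sec. 5]. They establish the inequality $\operatorname{cap}E^*\le\operatorname{cap}E$ for sets on a diameter and for several special configurations [1, Sec. 3], and support it numerically for two segments. The general case is left open.

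The classical radial transformations of Szegő [2] and Marcus [3] are based on the logarithmic measure $dr/r$. Marcus' transformation gives a subset of $E^*$, as a rule a smaller one, and hence a weaker estimate. Related estimates for the transfinite diameter can be found in [4–6]. Here we prove the inequality for all compact sets and find all cases of equality.

Let $L(E)$ be the hyperbolic length of a segment $[-b,0]$ having the same capacity as $E$. Thus $L(E)$ is a continuous, strictly increasing function of $\operatorname{cap}E$.

**THEOREM.** *Let $E,E_1,\dots,E_m$ be nonempty compact subsets of $U$.*

*1. One has $\operatorname{cap}E^*\le\operatorname{cap}E$. Equality holds if and only if, up to a set of logarithmic capacity zero, $E$ coincides with $E^*$ or with a segment of a diameter.*

*2. If $\alpha_k>0$ and $\sum\alpha_k=1$, then*

$$L\Big(K\Big[\sum_{k=1}^m\alpha_k\ell_{E_k}\Big]\Big)\le\sum_{k=1}^m\alpha_kL(E_k).\tag{1}$$

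For a compact set $E\subset\mathbb C$, let $d(E)$ be its transfinite diameter, and let $\Lambda_E(\theta)$ be the linear measure of its intersection with the ray $\arg z=\theta$.

**COROLLARY.** *For every nonempty compact set $E\subset\mathbb C$,*

$$d\big(\{re^{i\theta}:0\le r\le\Lambda_E(\theta)\}\big)\le d(E),\tag{2}$$

*and for all $\theta$ and $n\ge1$,*

$$\frac1n\sum_{k=1}^n\Lambda_E\Big(\theta+\frac{2\pi k}{n}\Big)\le 4^{1/n}d(E).\tag{3}$$

To see this, note that the Green function of $U$ equals $-\ln|z-w|+O(\varepsilon^2)$ for $z,w\in\varepsilon E$. Hence $L(\varepsilon E)/\varepsilon\to8d(E)$ as $\varepsilon\to0$. Moreover, $\ell_{\varepsilon E}\ge2\varepsilon\Lambda_E$. Applying (1) to the sets $\varepsilon E_k$ and letting $\varepsilon\to0$, we obtain

$$d\Big(\Big\{re^{i\theta}:0\le r\le\sum\alpha_k\Lambda_{E_k}(\theta)\Big\}\Big)\le\sum\alpha_kd(E_k).$$

For $m=1$ this is (2). To get (3), take $E_k=e^{-2\pi ik/n}E$ and $\alpha_k=1/n$, and recall that $n$ equally spaced unit segments issuing from the origin have transfinite diameter $4^{-1/n}$.

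**Remark 1.** For $n=1$, (3) is Pólya's inequality. For larger $n$ it replaces the geometric mean in the estimates of Fekete–Szegő type (cf. [2, 4, 5]) by the arithmetic mean. In (2) the measure $dr$ cannot be replaced by $r^{p-1}dr$ for any $p>1$, since a segment $[a,b]$, $0<a<b$, would then become longer. We do not investigate the cases of equality in (2) and (3).

**2. Notation and Auxiliary Propositions.** We set $L(\varnothing)=0$ and use the following standard properties of capacity (see, e.g., [7, 8]).

(a) Capacity is monotone, and it is continuous along decreasing sequences of compact sets.

(b) If continua converge in the Hausdorff metric to a continuum in $U$, then their capacities converge to its capacity. The upper estimate follows from (a), and the lower one from Beurling's projection theorem.

(c) If $A\subset B$ are compact and $\operatorname{cap}A=\operatorname{cap}B$, then their potential functions coincide. Consequently, if $U\setminus A$ is connected, then $B\setminus A$ has capacity zero. If $B$ is a starlike set other than a point, then $\partial B\subset A$.

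A *hedgehog* is a nonempty finite union of nondegenerate closed segments in $U$, each lying on a radius. A *tip* of a hedgehog is a point $p\ne0$ that is the outer end of a component of its intersection with a radius. A *star* is a hedgehog of the form $\bigcup_j[0,p_j]$.

For a hedgehog $E$, put $M(E)=2\pi/\operatorname{cap}E$. Let $g_E$ be the function that is continuous in $\overline U$, harmonic in $U\setminus E$, equal to 0 on $E$, and equal to $M(E)$ on $\partial U$. Its flux through each level line is $2\pi$.

Let $I_E=[-b,0]$ be the segment with $M(I_E)=M(E)$. On $[0,1]$ the function $g_{I_E}$ increases strictly from 0 to $M(E)$. For $z\in U\setminus E$ we can therefore define $s_E(z)\in(0,1)$ by

$$g_{I_E}(s_E(z))=g_E(z).$$

The first proposition is an analogue of Pick's growth theorem for a target that may be multiply connected; compare Hayman's theory of mean univalent functions [9]. The device of transferring an extremal metric through Steiner symmetrization of level curves, together with Minkowski's inequality, is taken from Dubinin [10].

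**Proposition 1.** *If a hedgehog $E$ is contained in a star $C$, then $s_E(z)\ge s_C(z)$ for all $z\in U\setminus C$.*

**Proof.** For $0<s<1$ put $Q_s=U\setminus((-1,0]\cup[s,1))$. Let $h_s+ik_s$ map $Q_s$ conformally onto a rectangle $(0,1)\times(0,\tau(s))$, with $h_s=0$ on the first slit and $h_s=1$ on the second. The two unit semicircles go into the horizontal sides. The function $\tau(s)$ is strictly decreasing.

Fix $z$ and write $s=s_C(z)$, $s'=s_E(z)$, $g=g_E$, $M=M(E)$. There is a conformal map $J$ of $U\setminus C$ onto $U\setminus I_C$ that preserves $\partial U$ and satisfies $J(z)=s$. Put $D=J^{-1}(Q_s)$ and $h=h_s\circ J$.

For $0<\lambda<1$, the curve $\gamma_\lambda=\{h=\lambda\}$ is a cross-cut of $U$, analytic up to and including its ends. It cuts off a Jordan domain $B_\lambda$ containing $z$. The closure of $B_\lambda$ does not meet the connected set

$$Z=C\cup J^{-1}\big((-1,0]\setminus I_C\big),$$

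which contains $E$ and reaches out to $\partial U$. By reflection, $g$ is harmonic in a neighborhood of $\overline{B}_\lambda$.

On the level line $\Gamma_t=\{g=t\}$ consider the measure $d\nu=|\nabla g|\,|dw|$, of total mass $2\pi$, and put

$$y_\lambda(t)=\tfrac12\,\nu(\Gamma_t\cap\overline B_\lambda),\qquad 0<t\le M.$$

Green's formula for $B_\lambda\cap\{g<t\}$ gives

$$2y_\lambda(t)=\int_{\gamma_\lambda\cap\{g<t\}}\frac{\partial g}{\partial n}\,|dw|,\tag{4}$$

where the normal points into $B_\lambda$. The restriction of $g$ to $\gamma_\lambda$ is analytic and nonconstant, so $y_\lambda$ is continuous and piecewise analytic.

Let $t_\lambda=\min_{\gamma_\lambda}g$. Then $y_\lambda(t_\lambda)=0$, and $0<t_\lambda<g(z)$ by the minimum principle. For $t_\lambda<t<M$ the line $\Gamma_t$ meets both $B_\lambda$ and $Z$, so $0<y_\lambda(t)<\pi$. The same inequalities hold at $t=M$. Thus the curve

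$$\gamma_\lambda^*=\{t\pm iy_\lambda(t):t_\lambda\le t<M\}$$

lies in the slit rectangle

$$\Pi=\{t+iy:0<t<M,\ |y|<\pi\}\setminus[g(z),M)$$

and joins the two halves of its right side.

The regular function in $U\setminus(-1,0]$ that has real part $g_{I_E}$ and is real on $(0,1)$ maps $Q_{s'}$ conformally onto $\Pi$. It takes the semicircles to the two halves of the right side. Transfer $k_{s'}$ to $\Pi$ by this map, and let $\rho$ be the modulus of the gradient of the resulting function. Then $\rho$ is even in $y$, and

$$\iint_\Pi\rho^2=\tau(s'),\qquad \int_{\gamma_\lambda^*}\rho\ge\tau(s').$$

We define a metric in $D$ by

$$\mu(w)=\rho\big(g(w)+iy_{h(w)}(g(w))\big)\,|\nabla g(w)|.$$

For all but finitely many $t\in(t_\lambda,M)$, the curve $\gamma_\lambda$ crosses $\Gamma_t$ transversally at $N\ge2$ points. At the $j$-th point let $q_j$ be the ratio of $\partial g/\partial n$ to the absolute value of the tangential derivative of $g$. By (4), $\sum q_j=2y_\lambda'(t)$. Minkowski's inequality gives

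$$\sum_{j=1}^N\sqrt{1+q_j^2}\ \ge\ \sqrt{N^2+4y_\lambda'^2}\ \ge\ 2\sqrt{1+y_\lambda'^2}.$$

Therefore

$$\int_{\gamma_\lambda}\mu\,|dw|=\int_{t_\lambda}^M\rho(t+iy_\lambda(t))\sum_j\sqrt{1+q_j^2}\,dt\ge\int_{\gamma_\lambda^*}\rho\ge\tau(s').\tag{5}$$

For fixed $t$, the image under $h$ of the measure $\nu$ on $\Gamma_t\cap D$ is the Stieltjes measure $-2\,d_\lambda y_\lambda(t)$. It has no atoms, because each set $\Gamma_t\cap\gamma_\lambda$ is finite. Hence

$$\iint_D\mu^2=\int_0^M\!\!\int_{\Gamma_t\cap D}\rho^2\big(t+iy_{h(w)}(t)\big)\,d\nu\,dt\le2\int_0^M\!\!\int_0^\pi\rho^2(t+iy)\,dy\,dt=\tau(s').\tag{6}$$

The family $\{\gamma_\lambda\}$ has modulus $1/\tau(s)$. Thus (5) and (6) imply $\tau(s')^2/\tau(s)\le\tau(s')$, that is, $s'\ge s$.

The next statement is a form of Hadamard's variational formula.

**Proposition 2.** *Let $p$ be a tip of a hedgehog $E$. There exists a finite positive limit*

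$$\kappa(E,p)=(1-|p|^2)\lim\frac{s_E(z)}{|z-p|},$$

*where $z\to p$ along the outward continuation of the segment. Under small radial displacements of the tips, $L(E)$ is a smooth function of their hyperbolic distances from the origin. The partial derivative corresponding to $p$ equals $\kappa(E,p)$.*

**Proof.** Let $\theta=\arg p$ and $\zeta=e^{-i\theta}(z-p)$. Reflection in the variable $\sqrt\zeta$ shows that near $p$

$$g_E=a\operatorname{Re}\sqrt\zeta+O(|\zeta|),\qquad \Big(\frac{\partial g_E}{\partial\zeta}\Big)^2=\frac{a^2}{16\zeta}+O(|\zeta|^{-1/2}),$$

with $a>0$. The second function is real on both banks of the slit.

Let $\chi$ be a smooth real cutoff function with small support, equal to 1 near $p$. The diffeomorphism $\zeta\mapsto\zeta+\varepsilon\chi$ moves the tip by $\varepsilon$. After such changes of variables at all the tips, the capacity becomes the minimum, over a fixed affine space, of a coercive quadratic form depending smoothly on the displacements. Hence it is smooth.

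We differentiate with the minimizing function held fixed and apply Green's formula. The banks contribute nothing to the real part, and we find

$$\frac{\partial\operatorname{cap}E}{\partial\varepsilon}=-\frac{8}{M(E)^2}\operatorname{Re}\iint\Big(\frac{\partial g_E}{\partial\zeta}\Big)^2\frac{\partial\chi}{\partial\bar\zeta}=\frac{\pi a^2}{2M(E)^2}.$$

The derivative of $M(E)$ with respect to hyperbolic displacement is therefore $-(1-|p|^2)a^2/8$.

The same computation at the end 0 of $I_E$, with coefficient $a_0$ in place of $a$, gives $dM/dL=-a_0^2/8$. So the derivative of $L(E)$ is $(1-|p|^2)a^2/a_0^2$. Finally, $a_0\sqrt{s_E(z)}\sim a\sqrt{|z-p|}$ by the definition of $s_E$.

Propositions 1 and 2 immediately give the following.

**COROLLARY.** *If a hedgehog $E$ is contained in a star $C$, and $p$ is a tip of both, then*

$$\kappa(E,p)\ge\kappa(C,p).\tag{7}$$

Now let $p$ be a tip of a star $C$, and put $r=|p|$ and $I_C=[-b,0]$. Let $f$ be the conformal map of $U\setminus I_C$ onto $U\setminus C$ that preserves $\partial U$ and takes the end 0 of the slit to $p$. Write $\langle\cdot\rangle$ for the mean value over $0\le\varphi\le2\pi$, and set

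$$F(\varphi)=|f'(e^{i\varphi})|,\qquad P(\varphi)=\frac{1-r^2}{|1+re^{i\varphi}|^2},\qquad \delta(C,p)=\Big\langle\frac1F\Big(1-\frac FP\Big)^2\Big\rangle.$$

**Proposition 3.** *For $t>0$ such that $tC\subset U$,*

$$t\frac d{dt}\ln\kappa(tC,tp)\ge\delta(tC,tp)\ge0.\tag{8}$$

**Proof.** It suffices to consider $t=1$. Instead of dilating $C$ we vary the disk. Let $R=1/t$, and let $J_R$ map $\{|z|<R\}\setminus C$ conformally onto a ring $U\setminus[-b_R,0]$, taking the outer circle to $\partial U$ and $p$ to 0. Thus $J_1=f^{-1}$.

In the local variables $\sqrt{z-p}$ and $\sqrt w$, the map $w=J_R(z)$ is conformal at the tip. Hence

$$\kappa(tC,tp)=\frac{R^2-r^2}{R}\,c_R,\qquad c_R=\lim_{z\to p}\Big|\frac{J_R(z)}{z-p}\Big|.$$

Map the exterior of $C$ onto the exterior of a disk by a map independent of $R$. Our rings become rings with analytic boundaries depending smoothly on $R$. Their normalized maps onto circular annuli, and the maps of these annuli onto $U\setminus[-b_R,0]$, are analytic up to the boundary and smooth in $R$. In the new variable, the only zero of $J_R$ in the closed ring is a double zero at a fixed boundary point. It follows that

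$$q=\Big(\frac{\partial}{\partial R}\ln J_R\Big|_{R=1}\Big)\circ f$$

is regular in $U\setminus I_C$ and continuous up to the circle and up to each bank of the slit. It is real on the banks, and $q(0)$ is the derivative of $\ln c_R$ at $R=1$.

Differentiation of $|J_R(Rz)|=1$, $|z|=1$, gives $\operatorname{Re}q=-1/F$ on $\partial U$. The function $q(w)+\overline{q(\bar w)}$ is continuous across the slit and hence regular in $U$. The mean value theorem yields $q(0)=-\langle1/F\rangle$. Consequently,

$$\frac d{dt}\ln\kappa(tC,tp)\Big|_{t=1}=\Big\langle\frac1F\Big\rangle-\frac{1+r^2}{1-r^2}.\tag{9}$$

Since $\langle1/P\rangle=(1+r^2)/(1-r^2)$, expansion of the square in $\delta(C,p)$ shows that (8) will follow from

$$\big\langle F\,|1+re^{i\varphi}|^4\big\rangle\le1-r^4.\tag{10}$$

Let $2\pi\beta_k$ be the angles between consecutive segments of $C$, so that $\sum\beta_k=1$. The vertices of these angles correspond under $f$ to points $-x_k$ on the banks of the slit, where $0<x_k\le b$. Away from these points, $\arg f$ is locally constant on the banks, so the normal derivative of $\ln|f|$ vanishes there. Therefore

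$$X(w)=-\tfrac12\ln|f(w)f(\bar w)|$$

extends harmonically across the slit, except at the points $-x_k$.

If $x_k<b$, then $|f(w)|\asymp|w+x_k|^{2\beta_k}$ near $-x_k$ on the corresponding side of the slit. If $x_k=b$, then $|f(w)|\asymp|w+b|^{\beta_k}$. In either case the $k$-th vertex contributes the singularity $-\beta_k\ln|w+x_k|$ to $X$. Since $X=0$ on $\partial U$,

$$X(w)=\sum_k\beta_k\ln\Big|\frac{1+x_kw}{w+x_k}\Big|.$$

Evaluating at $w=0$ and taking the normal derivative on $\partial U$, we obtain

$$\ln r=\sum_k\beta_k\ln x_k,\qquad \frac{F(\varphi)+F(-\varphi)}2=\sum_k\beta_k\frac{1-x_k^2}{|1+x_ke^{i\varphi}|^2}.$$

By Poisson's formula, the left side of (10) equals $\sum\beta_k\psi(x_k)$, where

$$\psi(x)=1+4r^2+r^4-4r(1+r^2)x+2r^2x^2.$$

The second derivative of $\psi$ with respect to $\ln x$ is $-4rx(1+r^2-2rx)$, which is negative for $0<x<1$. Jensen's inequality gives $\sum\beta_k\psi(x_k)\le\psi(r)=1-r^4$. This proves (10).

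We next associate a measure with a star $C=\bigcup_{j=1}^n[0,p_j]$ whose tips $p_j$ lie on distinct radii. The construction is the one familiar for submodular set functions, in which an additive minorant is built from the increments along a chain of sets [11].

Put $\sigma(r)=\ln\frac{1+r}{1-r}$. Fix $r_0$ with $\max|p_j|<r_0<1$, and let

$$C_t=tC\cap\{|z|\le r_0\},\qquad t>0.$$

Define a function $\kappa_j$ on $(0,\sigma(r_0))$ by

$$\kappa_j\big(\sigma(t|p_j|)\big)=\kappa(C_t,tp_j),\qquad 0<t<r_0/|p_j|.$$

Let $\omega$ be the measure, carried by these $n$ radii within $|z|<r_0$, that has density $\kappa_j$ with respect to hyperbolic length on the $j$-th radius.

**Proposition 4.** *The functions $\kappa_j$ are nondecreasing, and $\omega(tC)=L(tC)$ for $0<t\le1$. If a hedgehog $H\subset\{|z|\le r_0\}$ lies on the same radii, then*

$$L(H\cap C_t)\ge\omega(H\cap C_t),\qquad t>0.\tag{11}$$

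*In particular, $L(H)\ge\omega(H)$.*

**Proof.** Let $t<t'<r_0/|p_j|$ and $t'/t<1/r_0$. Then $C_{t'}\subset(t'/t)C_t\subset U$, and $t'p_j$ is a tip of both stars. By (7) and (8),

$$\kappa(C_{t'},t'p_j)\ge\kappa\big((t'/t)C_t,\,t'p_j\big)\ge\kappa(C_t,tp_j).$$

Thus $\kappa_j$ is nondecreasing.

Except for finitely many $t$, the set $H\cap C_t$ is empty or is a hedgehog. Locally in $t$, it changes only through the motion of those tips $tp_j$ that belong to $H$. By Proposition 2 and (7),

$$\frac d{dt}L(H\cap C_t)=\sum_{tp_j\in H}\kappa(H\cap C_t,tp_j)\frac{d\sigma(t|p_j|)}{dt}\ge\sum_{tp_j\in H}\kappa(C_t,tp_j)\frac{d\sigma(t|p_j|)}{dt}.$$

The integral of the last sum from 0 to $t$ is $\omega(H\cap C_t)$. The function $L(H\cap C_t)$ is nonnegative and nondecreasing, so it is at least the integral of its derivative. This proves (11).

For $H=C$ and $t<1$ the two sums coincide. Moreover, $L(tC)$ is smooth and tends to zero with $t$. Hence $L(tC)=\omega(tC)$ for $t\le1$.

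**3. Proof of the Theorem.** Suppose first that $E_1,\dots,E_m$ are hedgehogs. Then $C=K[\sum\alpha_k\ell_{E_k}]$ is a star, and all the $E_k$ lie on its radii $\arg z=\theta_j$. Construct $\omega$ for this star, with $r_0$ so close to 1 that all the sets lie in $|z|<r_0$.

Put $\Phi_j(x)=\int_0^x\kappa_j$. Since $\kappa_j$ is nondecreasing, $\Phi_j$ is convex, and the integral of $\kappa_j$ over any set of length $x$ is at least $\Phi_j(x)$. Proposition 4 now gives

$$\sum_k\alpha_kL(E_k)\ge\sum_k\alpha_k\sum_j\Phi_j(\ell_{E_k}(\theta_j))\ge\sum_j\Phi_j\Big(\sum_k\alpha_k\ell_{E_k}(\theta_j)\Big)=\omega(C)=L(C).$$

To pass to arbitrary compact sets, divide the disk by the circles $|z|=j2^{-N}$ and the radii $\arg z=2\pi j2^{-N}$. For large $N$, let $E^{(N)}$ be the union of the closed cells that meet $E$. Let $H_N(E)$ be the hedgehog formed by the radial sides of these cells. The sets $E^{(N)}$ decrease to $E$, so by (a),

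$$\limsup_{N\to\infty}L(H_N(E))\le L(E).\tag{12}$$

We have $\ell_{H_N(E)}\le\ell_{E^{(N)}}$, and $\ell_{E^{(N)}}$ decreases pointwise to $\ell_E$. On the other hand, $\ell_{H_N(E)}(\theta')\ge\ell_E(\theta)$ whenever $\theta'$ is a grid angle nearest to $\theta$. It follows that the stars $K[\sum\alpha_k\ell_{H_N(E_k)}]$ converge in the Hausdorff metric to $K[\sum\alpha_k\ell_{E_k}]$. Using (b) and (12), we obtain (1). The case $m=1$ is the inequality in part 1.

We turn to the case of equality. Sets of logarithmic capacity zero affect neither $\operatorname{cap}E$ nor $\ell_E$, and a segment of a diameter is symmetrized into a segment of the same hyperbolic length. So the stated conditions are sufficient.

Conversely, let $L(E)=L(E^*)$. If $E^*=\{0\}$, then $E$ has capacity zero and there is nothing to prove.

Suppose that $E^*$ is a segment of hyperbolic length $l>0$ on a diameter. Identify this diameter with $\mathbb R$ by hyperbolic arc length, and let $A$ be the part of $E$ on it. For $0<x<l$, put

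$$T(x)=\min\{y:\operatorname{mes}(A\cap(-\infty,y])=x\}.$$

Then $T(x)\in A$, and $T(x)-x$ is nondecreasing. Transfer the Green equilibrium measure of the segment $[0,l]$ to $A$ by $T$. This measure has positive density, and the Green function of $U$ decreases strictly with hyperbolic distance. Unless $T(x)-x$ is constant, the energy strictly decreases, which gives $\operatorname{cap}E>\operatorname{cap}E^*$. Hence $E$ contains a segment of length $l$. By (c), the rest of $E$ has capacity zero.

There remains the case in which $E^*$ lies on no diameter. Write $H_N=H_N(E)$ and $C^N=H_N^*$, and fix $t_0\in(0,1)$. We claim that there is $\eta>0$ such that

$$\delta(tC^N,tp)\ge\eta\tag{13}$$

for all large $N$, all $t\in[t_0,1]$, and all tips $p$ of $C^N$.

Otherwise, $\delta(t_NC^N,t_Np_N)\to0$ along a subsequence on which $t_N\to t$ and $t_N|p_N|\to r<1$. Let $f_N$ be the corresponding maps of $U\setminus[-b_N,0]$ onto $U\setminus t_NC^N$. By (b), $b_N\to b\in(0,1)$.

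Extend the $f_N$ across $\partial U$ by reflection. They omit $\infty$ and the continua $t_NC^N$, whose diameters are bounded below, and so they form a normal family. A limit function $f$ maps $\partial U$ onto itself and is therefore univalent. The definition of $\delta$ gives

$$|f'(e^{i\varphi})|=\frac{1-r^2}{|1+re^{i\varphi}|^2}.$$

Hence $f(w)=e^{i\gamma}(w+r)/(1+rw)$ for some real $\gamma$. By Hurwitz' theorem, every point of $U\setminus f([-b,0])$ has a neighborhood that is disjoint from $t_NC^N$ for large $N$ in the subsequence. Thus $tE^*\subset f([-b,0])$. The latter set lies on a diameter, contrary to our assumption. This proves (13).

Now take $N$ large, and let $\kappa_j$ and $\omega$ be associated with the star $C^N$. Put $l_j=\sigma(|p_j|)$ and $c=t_0^{-\eta}-1>0$. From (8), (13), and the monotonicity of $\kappa_j$,

$$\kappa_j(l_j)\ge(1+c)\,\kappa_j(x),\qquad 0<x\le\sigma(t_0|p_j|).$$

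On the $j$-th radius, the sets $H_N\setminus C^N$ and $C^N\setminus H_N$ have equal hyperbolic length. The density of $\omega$ is at least $\kappa_j(l_j)$ on the first and at most $\kappa_j(l_j)$ on the second. Therefore

$$\omega(H_N)-\omega(C^N)\ge c\,\omega(t_0C^N\setminus H_N).$$

Applying Proposition 4 to both sides, we get

$$L(H_N)-L(C^N)\ge c\,\big[L(t_0C^N)-L(H_N\cap t_0C^N)\big].$$

The sets $H_N\cap t_0C^N$ are contained in the sets $E^{(N)}\cap t_0(E^{(N)})^*$, which decrease to $E\cap t_0E^*$. Letting $N\to\infty$ and using (a), (b), and (12), we find

$$0=L(E)-L(E^*)\ge c\,\big[L(t_0E^*)-L(E\cap t_0E^*)\big].$$

Thus $E\cap t_0E^*$ and $t_0E^*$ have the same capacity. By (c), $\partial(t_0E^*)\subset E$. Since $t_0\in(0,1)$ is arbitrary and $E$ is closed, it follows that $E^*\subset E$. One more application of (c) shows that $E\setminus E^*$ has capacity zero. This completes the proof.

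**LITERATURE CITED**

1. D. Betsakos, A. Solynin, and M. Vuorinen, "Conformal capacity of hedgehogs," Conform. Geom. Dyn., **27**, 55–97 (2023); arXiv:2205.08107.
2. G. Szegő, "On a certain kind of symmetrization and its applications," Ann. Mat. Pura Appl. (4), **40**, 113–119 (1955).
3. M. Marcus, "Transformations of domains in the plane and applications in the theory of functions," Pacific J. Math., **14**, 613–626 (1964).
4. M. Klein, "Estimates for the transfinite diameter with applications to conformal mapping," Pacific J. Math., **22**, No. 2 (1967).
5. V. N. Dubinin, "The symmetrization method and the transfinite diameter," Siberian Math. J., **27**, No. 2, 174–180 (1986).
6. E. G. Akhmedzyanova and V. N. Dubinin, "Radial transformations of sets, and inequalities for the transfinite diameter," Russian Math. (Iz. VUZ), **43**, No. 4, 1–6 (1999).
7. M. Tsuji, Potential Theory in Modern Function Theory, Maruzen, Tokyo (1959).
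8. L. V. Ahlfors, Conformal Invariants: Topics in Geometric Function Theory, McGraw-Hill, New York (1973).
9. W. K. Hayman, Multivalent Functions, 2nd ed., Cambridge Univ. Press (1994).
10. V. N. Dubinin, "Coverings of vertical segments under a conformal mapping," Math. Notes, **28**, No. 1 (1980).
11. J. Edmonds, "Submodular functions, matroids, and certain polyhedra," in: Combinatorial Structures and Their Applications, Gordon and Breach, New York (1970), pp. 69–87.
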